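\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Recurrence criteria for the harmonic urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crane, Georgiou, Volkov, Wade and Waters proved that the simple harmonic urn is
transient. They also classified a noisy version, in which a random number $\kappa$
of balls is discarded at each exchange of colors, assuming that $\kappa$ has an
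exponential moment. We extend the first result to arbitrary weights: if a color
with $n$ balls is drawn with probability proportional to $w(n)>0$, the urn is
transient if and only if $\sum_n w(n)/(w(1)^2+\cdots+w(n)^2)<\infty$. More
generally, we allow different weights on the four half-axes, and we determine the
expected number of visits to the state $(1,0)$ up to absolute constants. We extend
the second result to an arbitrary law of $\kappa$: the noisy simple harmonic urn is
transient if and only if $\limsup(\kappa_1+\cdots+\kappa_k)/k<1/3$, and we also
characterize positive recurrence. For monotone doubling weights and noise with all
moments we give an exact series test, and we show that this test fails for general
weights. The proofs use a duality under which transience for the noise $\kappa$ is
equivalent to positive recurrence for the noise $1-\kappa$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J10; secondary 60G42, 60G50.

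\noindent\emph{Key words and phrases.} Urn model, recurrence classification,
exponential embedding, Siegmund duality, log-concavity, Erickson's test.

\section{Introduction}

A standard way to generalize an urn model is to draw a color that has $n$ balls
with probability proportional to a weight $w(n)$, in place of $n$. For the P\'olya
urn the basic dichotomy is known for every positive sequence $w$. By a theorem of
Rubin (see \cite{Davis}), one color is eventually drawn forever if and only if
$\sum_n 1/w(n)<\infty$. General weights have also been considered for urns that
lose balls, such as the OK Corral model \cite{KP}.

The \emph{simple harmonic urn} of Crane, Georgiou, Volkov, Wade and Waters
\cite{CGVWW} combines growth and loss. A red draw creates a black ball, a black
draw destroys a red ball, and the colors exchange roles whenever one of them is
exhausted. The composition of the urn can be represented as a walk on $\Z^2$ that
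winds around the origin, close to an orbit of the harmonic oscillator. These orbits
are closed, so the fate of the walk is decided by its fluctuations.

The main result of \cite{CGVWW}, Theorem 2.1 there, is that the walk is transient.
Theorem 2.4 of \cite{CGVWW} extends this to a \emph{noisy} urn, in which an
independent copy of an integer-valued variable $\kappa$ is subtracted from the
number of balls at each exchange. If
\begin{equation}\label{eq:expmom}
\E[e^{\lambda|\kappa|}]<\infty\qquad\text{for some }\lambda>0,
\end{equation}
then the number of balls, observed at the exchanges, is transient for
$\E[\kappa]<1/3$, null-recurrent for $1/3\le\E[\kappa]\le2/3$, and
positive-recurrent for $\E[\kappa]>2/3$. The planar walk is positive-recurrent
exactly when $\E[\kappa]>1$. The boundary case $\E[\kappa]=1$ was settled by
Hryniv, Menshikov and Wade (\cite{HMW}, Section 3.3), again under
\eqref{eq:expmom}. These results use the Eulerian numbers and the uniform renewal
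process, which are tied to the choice $w(n)=n$.

In this paper we find the counterpart of Rubin's criterion for the harmonic urn: a
necessary and sufficient condition for transience, valid for all positive weights.
We also classify the noisy urn with no assumption on the law of $\kappa$.

\section{Formulation of the models and main results}

\subsection{The weighted harmonic urn}

Write $\N:=\{1,2,\ldots\}$ and $\Z_+:=\N\cup\{0\}$. Label the four half-axes
anticlockwise by the integers $j$ modulo $4$, with $j=0$ for the positive $x$-axis.
Attach a sequence $w_j:\N\to(0,\infty)$ to half-axis $j$. Set $a(0)=b(0)=0$ and,
for $n\in\N$,
\[
a(n):=w_0(n),\qquad b(n):=w_1(n),\qquad a(-n):=w_2(n),\qquad b(-n):=w_3(n).
\]
The \emph{weighted harmonic urn} is the irreducible Markov chain $(X_n,Y_n)$ on
$\Z^2\setminus\{(0,0)\}$ that moves from $(x,y)$ to
\[
\begin{cases}
(x,y+\sgn x)&\text{with probability }a(x)/(a(x)+b(y)),\\
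(x-\sgn y,y)&\text{with probability }b(y)/(a(x)+b(y)).
\end{cases}
\]
The simple harmonic urn is the case $w_j(n)=n$. Define
\[
F_j(n):=\sum_{i=1}^n w_j(i),\qquad V_j(n):=\sum_{i=1}^n w_j(i)^2 .
\]
Let $v_j(t):=V_j(n)$ for $F_j(n-1)\le t<F_j(n)$, and $v_j(t):=\infty$ for
$t\ge F_j(\infty)$. Put
\[
v(t):=\max_j v_j(t),\qquad I:=\int_0^\infty\frac{dt}{v(t)} .
\]

\begin{thm}\label{th:weights}
For any four positive weight sequences, $(X_n,Y_n)$ is transient if and only if
$I<\infty$. In particular, if all four sequences equal $w$, it is transient if and
only if
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac{w(n)}{w(1)^2+\cdots+w(n)^2}<\infty .
\end{equation}
Moreover, there are absolute constants $c,C\in(0,\infty)$ with the following
property. If $F_j(\infty)=\infty$ for all $j$, then the expected number $G$ of
visits to $(1,0)$ by the walk started there, time $0$ included, satisfies
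\begin{equation}\label{eq:green}
c\,(1+w_0(1)I)\le G\le C\,(1+w_0(1)I).
\end{equation}
\end{thm}

For $w(n)=n$ the terms in \eqref{eq:series} are of order $n^{-2}$, and we recover
Theorem 2.1 of \cite{CGVWW}. For monotone weights the criterion takes a simpler
form.

\begin{corollary}\label{cor:monotone}
Suppose that each $w_j$ is nondecreasing. Then $(X_n,Y_n)$ is transient if and only
if
\[
\sum_{n=1}^\infty\frac1{n\max_j w_j(n)}<\infty .
\]
\end{corollary}

For example, the urn with weights $(\log(n+1))^\beta$, $\beta\ge0$, is transient
exactly when $\beta>1$.

\subsection{The noisy harmonic urn}\label{S:noisy}

For the noisy urn we take all four sequences equal to one sequence $w$ with
$\sum_nw(n)=\infty$, and we drop the index $j$. Let
$\kappa,\kappa_0,\kappa_1,\ldots$ be i.i.d.\ and $\Z$-valued. Start the walk on an
axis, and let $Z_k$, $k\in\Z_+$, be its distance from the origin at its $k$th visit
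to an axis. As in \cite{CGVWW}, the step that leaves the axis also replaces this
distance by
\[
\tZ_k:=\max(1,Z_k-\kappa_k).
\]
Thus the walk goes from $(Z_k,0)$ to $(\tZ_k,1)$, and similarly on the other
half-axes. Off the axes it moves as before.

The process $Z_k$ is a Markov chain on $\N$ whose transition probabilities are all
positive. The process $\tZ_k$, in terms of which \cite{CGVWW} is written, is an
irreducible chain on its set of possible values. These are the even and odd terms
of a single chain $Z_0,\tZ_0,Z_1,\tZ_1,\ldots$ of period two, so they have the same
recurrence classification. The planar walk is transient exactly when $Z_k$ is.

The next result explains why the thresholds $1/3$ and $2/3$ add up to $1$.

\begin{thm}\label{th:duality}
Let $w$ be any weights with infinite sum, and let $\kappa$ have any law. The chain
$Z_k$ with noise $\kappa$ is transient if and only if the chain $Z_k$ with noise
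$1-\kappa$ is positive-recurrent.
\end{thm}

In particular, if a fair coin decides at each exchange whether one ball is
discarded, then $Z_k$ is null-recurrent for all such weights.

By the zero--one law,
\[
\underline\kappa:=\liminf_{k\to\infty}\frac{\kappa_1+\cdots+\kappa_k}{k},\qquad
\overline\kappa:=\limsup_{k\to\infty}\frac{\kappa_1+\cdots+\kappa_k}{k}
\]
are almost surely (a.s.) constant, with values in $[-\infty,\infty]$. Both equal
$\E[\kappa]$ when this mean is defined, finite or not. Write
$\kappa^\pm:=\max(\pm\kappa,0)$ and
\[
H(x):=\E[\kappa^+\wedge x],\qquad
\cE_s:=\E\biggl[\frac{(\kappa^-)^s}{1+H(\kappa^-)}\biggr].
\]
When the mean is undefined, $\underline\kappa$ is given by Erickson's test
(\cite{Erickson}, Theorem 2):
\begin{equation}\label{eq:erickson}
\text{if }\E[\kappa^+]=\infty,\text{ then}\quad
\underline\kappa=
\begin{cases}+\infty&\text{if }\cE_1<\infty,\\ -\infty&\text{if }\cE_1=\infty.\end{cases}
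\end{equation}
The same test applied to $-\kappa$ gives $\overline\kappa$.

\begin{thm}\label{th:noise}
Let $w(n)=n^\alpha$ with $\alpha>-1/2$, and set $\mu_s:=(\alpha+s)/(2\alpha+1)$.
For every law of $\kappa$ on $\Z$:
\begin{itemize}
\item[(i)] $Z_k$ and $(X_n,Y_n)$ are transient if and only if $\overline\kappa<\mu_0$;
\item[(ii)] $Z_k$ is positive-recurrent if and only if $\underline\kappa>\mu_1$;
\item[(iii)] $(X_n,Y_n)$ is positive-recurrent if and only if
$\underline\kappa>\mu_2$ and $\cE_2<\infty$.
\end{itemize}
\end{thm}

For the simple harmonic urn, $(\mu_0,\mu_1,\mu_2)=(1/3,2/3,1)$. So Theorem 2.4 of
\cite{CGVWW}, with both of its boundary cases, holds whenever $\E[\kappa]$ is
defined. The classification of the planar walk does change without
\eqref{eq:expmom}. For integrable $\kappa$, that walk is positive-recurrent if and
only if $\E[\kappa]>1$ and $\E[(\kappa^-)^2]<\infty$.

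\subsection{A series test for the noisy urn}

The criterion \eqref{eq:series} and the thresholds $\mu_0,\mu_1$ are instances of
one formula. We prove it for weights that satisfy
\begin{equation}\label{eq:reg}
\sup_n\sum_{i=n}^{2n}\Bigl|\log\frac{w(i+1)}{w(i)}\Bigr|<\infty,\qquad
V(n)=O(nw(n)^2).
\end{equation}
This covers $w(n)=n^\alpha$ for $\alpha>-1/2$, and every nondecreasing $w$ with
$w(2n)=O(w(n))$.

\begin{thm}\label{th:joint}
Suppose that \eqref{eq:reg} holds and that all moments of $\kappa$ are finite. Let
$\mu=\E[\kappa]$. Then $Z_k$ is transient if and only if
$\sum_nw(n)V(n)^{\mu-1}<\infty$, and positive-recurrent if and only if
$\sum_nw(n)V(n)^{-\mu}<\infty$.
\end{thm}

For example, if $w(n)=n(\log(n+1))^\beta$ and $\mu=1/3$, the urn is transient
exactly when $\beta>3$. In view of Theorem \ref{th:weights}, one might hope that
\eqref{eq:reg} could be dropped. It cannot, even for monotone weights and Bernoulli
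noise.

\begin{prop}\label{prop:counter}
There is a nondecreasing $w$ such that $\sum_nw(n)V(n)^{p-1}<\infty$ for every
$p<1/2$, while the urn with $\P(\kappa=1)=p=1-\P(\kappa=0)$ is recurrent for every
$p\in(0,1]$.
\end{prop}

We do not obtain an explicit criterion when the weights and the noise are both
arbitrary. In that generality we prove only Theorem \ref{th:duality}.

\subsection{Outline of the paper and related work}

In Section \ref{S:clocks} we embed the urn in continuous time, describe its dual,
and prove Theorem \ref{th:duality}. In Section \ref{S:weights} we identify $G$ with
the mean absorption time of a martingale, and deduce Theorem \ref{th:weights} and
Corollary \ref{cor:monotone}. Section \ref{S:increments} contains increment
estimates under \eqref{eq:reg}. These are used in Section \ref{S:proofs} to prove
Theorems \ref{th:noise} and \ref{th:joint} and Proposition \ref{prop:counter}.

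The embedding is Rubin's \cite{Davis}, in the form used in \cite{KV} and in Section
3 of \cite{CGVWW}. The duality is Siegmund's \cite{Siegmund}; see \cite{AS} for its
construction by inverting random monotone maps. For linear weights, \cite{CGVWW}
already shows that the urn with $\kappa=1$ (the leaky urn) is the planar dual of
the urn with $\kappa=0$, and that it carries a nonnegative martingale; see Sections
2.4 and 8.1 there. Our Section \ref{S:weights} starts from the weighted form of
these two observations.

The Lyapunov function arguments in Section \ref{S:proofs} follow the tradition of
Lamperti \cite{Lamperti}; see \cite{MPW,DKW} for modern accounts. The general
criteria given there do not require exponential moments, but they do impose tail
conditions on the jumps. Finally, for constant weights $Z_k-1$ is the critical
Galton--Watson process with immigration discussed in Section 10.3 of \cite{CGVWW}.
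Adding noise turns it into a branching process with migration; see \cite{Yanev} for
a survey of such processes under moment assumptions.

\section{Exponential clocks and duality}\label{S:clocks}

\subsection{The embedding}

A \emph{clock} with weights $w$ is the sequence $T_n:=\sum_{i=1}^nw(i)\xi_i$,
$n\in\Z_+$, where the $\xi_i$ are independent exponential variables of mean $1$.
So $T_n$ has mean $F(n)$ and variance $V(n)$. For $n\in\N$ let $p_n$ be its
density, and let $N(t):=\sup\{n:T_n\le t\}$. Primes denote an independent clock.

\begin{lemma}\label{lem:embed}
Start the urn without noise at distance $n$ on half-axis $j$. Its distance from the
origin on reaching half-axis $j+1$ has the law of $1+N'(T_n)$, where $T$ and $T'$
have weights $w_j$ and $w_{j+1}$. The value $\infty$ means that this half-axis is
never reached.
\end{lemma}

\begin{proof}
Take $j=0$. The first step is to $(n,1)$. From there let the coordinates evolve
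independently, $x$ decreasing at rate $1/a(x)$ and $y$ increasing at rate $1/b(y)$.
The next jump is vertical with probability $a(x)/(a(x)+b(y))$, so the jump chain is
the urn. The first coordinate reaches $0$ at a time distributed as $T_n$, and the
second is distributed as the process $1+N'(t)$.
\end{proof}

If $F_{j+1}(\infty)<\infty$, then $T'_\infty<\infty$ a.s.\ and
$\P(T_n>T'_\infty)>0$, so the urn is transient. In this case $I<\infty$ as well, in
agreement with Theorem \ref{th:weights}. \emph{From now on all weight sequences
have infinite sum}, so that $T_n\to\infty$ a.s.

Conditioning on $T_{m-1}$ shows that, for $t>0$,
\begin{equation}\label{eq:density}
w(m)p_m(t)=\P(N(t)=m-1),\qquad\text{and hence}\qquad\sum_{m\ge1}w(m)p_m(t)=1.
\end{equation}
Consequently, if $f(n)=\sum_{m\le n}w(m)\theta_m$ with $\theta_m\ge0$, then
\begin{equation}\label{eq:dynkin}
\E[f(N(t))]=\sum_mw(m)\theta_m\P(T_m\le t)=\int_0^t\E[\theta_{N(s)+1}]\,ds .
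\end{equation}
Two special cases are
\begin{equation}\label{eq:mean}
\E[F(N(t))]=t,\qquad\E[F(N(t))\wedge F(m)]=\E[t\wedge T_m].
\end{equation}

The following bounds hold uniformly over all weights. They take the place of any
regularity assumption in Theorem \ref{th:weights}.

\begin{lemma}\label{lem:logconcave}
Let $n\in\N$ and $\sigma=V(n)^{1/2}$.
\begin{itemize}
\item[(i)] $\P(T_n>F(n))\ge1/3$ and $\P(T_n\le F(n)-\sigma/6)\ge1/6$.
\item[(ii)] If $t\le F(n)$, then $\P(T_n\le t)\le8\sigma p_n(t)$ and
$\E[(t-T_n)^+]\le4\sigma^2p_n(t)$.
\item[(iii)] If $t\ge F(n)$, then $\E[(T_n-t)^+]\le4\sigma^2p_n(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The density $p_n$ is log-concave, being a convolution of exponential densities. A
log-concave density of variance $\sigma^2$ gives mass at least $1/e$ to each side
of its mean, is at most $1/\sigma$ everywhere, and is at least $1/(8\sigma)$ at its
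mean (\cite{LV}, Lemmas 5.4 and 5.5). This gives (i). For $t\le F(n)$ and $x\ge0$,
log-concavity gives $p_n(t-x)p_n(F(n))\le p_n(t)p_n(F(n)-x)$, so
\[
p_n(t-x)\le8\sigma p_n(t)\,p_n(F(n)-x).
\]
Integrating against $dx$ and $x\,dx$, and using $\E[(F(n)-T_n)^+]\le\sigma/2$, we
obtain (ii). The same argument to the right of the mean gives (iii).
\end{proof}

\subsection{Duality: Proof of Theorem \ref{th:duality}}

Given independent clocks $T,T'$, define nondecreasing random maps by
$\phi(n):=1+N'(T_n)$ and $\psi(m):=N(T'_m)$. Almost surely, for all $n\in\N$ and
$m\in\Z_+$,
\begin{equation}\label{eq:dual}
\phi(n)\le m\iff T_n<T'_m\iff n\le\psi(m).
\end{equation}
In the setting of Section \ref{S:noisy} the two clocks have the same weights. Let
$P(n,\cdot)$ be the law of $\phi(n)$, which is then also the law of $1+\psi(n)$.
Let $R(n,\cdot)$ be the law of $\max(1,n-\kappa)$. The chains $Z_k$ and $\tZ_k$
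have transition matrices $RP$ and $PR$, respectively. All entries of $P$ are
positive, and $P(1,1)=1/2$.

\begin{proof}[Proof of Theorem \ref{th:duality}]
Let $Z^*_k$ be the chain with noise $1-\kappa$. It is obtained by iterating
independent copies of the map $\Phi(n):=\phi(\max(1,n-1+\kappa))$. By
\eqref{eq:dual}, for $n\in\N$ and $m\in\Z_+$,
\[
\Phi(n)\le m\iff n\le\Psi(m),\qquad\text{where }
\Psi(m):=(1+\psi(m)-\kappa)^+\mathbf 1\{\psi(m)\ge1\}.
\]
Hence $\Phi_k\circ\cdots\circ\Phi_1(1)=1$ if and only if
$\Psi_1\circ\cdots\circ\Psi_k(1)\ge1$.

Now run the urn with noise $\kappa$ from $\tZ_0=1$. Call a time $k\ge1$ \emph{bad}
if $Z_k=1$ or $Z_k\le\kappa_k$. Iterating independent copies of $\Psi$ from $1$
produces the chain $\tZ_k$, sent to the absorbing state $0$ at the first bad time.
Since the order of the copies does not affect the law,
\[
\P(Z^*_k=1\mid Z^*_0=1)=\P(\text{none of }1,\ldots,k\text{ is bad}).
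\]
The chain $Z_k^*$ is irreducible and aperiodic. It is therefore positive-recurrent
if and only if, with positive probability, there is no bad time.

If $Z_k$ is recurrent, there is a.s.\ a bad time. If $Z_k$ is transient, then
$\sum_k\P(Z_k=1)<\infty$. Since $\P(Z_k\le\kappa_k)\le2\P(Z_{k+1}=1)$, there are
a.s.\ finitely many bad times. So for some $k$ and $z$ there is positive
probability that $Z_k=z$ and no time from $k$ onward is bad. As $P(1,z)>0$, the
Markov property shows that the same holds with $k=1$.
\end{proof}

\section{Proof of Theorem \ref{th:weights} via the dual martingale}\label{S:weights}

\subsection{The dual martingale}

Let $T$ be a clock with weights $w_j$. For a Lipschitz function $f$ on $\R_+$, define
\[
A_jf(F_j(n)):=\E[f(T_n)]\quad(n\in\Z_+),\qquad
B_jf(t):=\E[f(F_j(N(t)))]\quad(t\ge0),
\]
and extend $A_jf$ to $\R_+$ by linear interpolation. These operators preserve
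order, and by \eqref{eq:mean} they fix affine functions. Let $\cC$ be the class of
concave, nondecreasing, Lipschitz functions $f$ on $\R_+$ with $f(0)=0$.

\begin{lemma}\label{lem:concave}
If $f\in\cC$, then $A_jf$ and $B_jf$ belong to $\cC$ and are bounded above by $f$.
\end{lemma}

\begin{proof}
The upper bounds follow from Jensen's inequality and concavity. For an exponential
variable $\xi$ of mean $1$ we have $\E[f(s+w\xi)]-f(s)=w\E[f'(s+w\xi)]$. So the
slope of $A_jf$ on $[F_j(n-1),F_j(n)]$ is $\E[f'(T_n)]$, which is bounded,
nonnegative and nonincreasing in $n$. The slopes
$\theta_m=(f(F_j(m))-f(F_j(m-1)))/w_j(m)$ have the same three properties, so
\eqref{eq:dynkin} shows that $B_jf\in\cC$.
\end{proof}

By Lemma \ref{lem:embed}, the urn passes from half-axis $j$ to half-axis $j+1$ by a
map $\phi$ as in \eqref{eq:dual}. The corresponding map $\psi$ goes back from $j+1$
to $j$. If we record distance $n$ on half-axis $j$ as the real number $F_j(n)$,
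then $\psi$ has transition operator $A_{j+1}B_j$. A full clockwise turn from
half-axis $0$ therefore has transition operator
\[
U:=A_0B_3A_3B_2A_2B_1A_1B_0 .
\]
Write $\omega:=w_0(1)$. Let $M_k$ be the chain on $F_0(\Z_+)$ with operator $U$ and
$M_0=\omega$, and let $\zeta$ be its hitting time of the absorbing state $0$.

The process $M_k$ is a nonnegative martingale on a discrete set, so it is a.s.\
eventually constant. Every nonzero state is left with positive probability, so
$\zeta<\infty$ a.s. Applying \eqref{eq:dual} $4k$ times shows that the urn started
at $(1,0)$ ends its $k$th full turn at $(1,0)$ with probability $\P(M_k>0)$. Thus
\begin{equation}\label{eq:G}
G=\E[\zeta].
\end{equation}
It remains to prove \eqref{eq:green}, which implies the transience criterion.

\subsection{The lower bound}

\begin{lemma}\label{lem:loss}
Let $L<\infty$ and $f(t):=\int_0^L(t\wedge s)\,ds/v(s)$. For each $j$, we have
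$f-A_jf\le5$ on $F_j(\Z_+)$ and $f-B_jf\le12$ on $\R_+$.
\end{lemma}

\begin{proof}
We omit $j$ from $w_j,F_j,V_j$. If $S\ge0$ is a random variable of mean $t>0$, put
$\ell(s):=t\wedge s-\E[S\wedge s]$. Then
\[
0\le\ell(s)\le\min\bigl(\E[(S-s)^+],\E[(s-S)^+]\bigr),\qquad
f(t)-\E[f(S)]\le\int_0^\infty\frac{\ell(s)}{v_j(s)}\,ds .
\]

For $A_j$, take $S=T_n$ and $t=F(n)$. On $s\ge t$ we have $v_j(s)\ge V(n)$, so this
range contributes at most $\E[(T_n-t)^2]/(2V(n))=1/2$. Next let
$F(m-1)\le s<F(m)$ with $m\le n$. Condition on $T_n-T_m$, and apply Lemma
\ref{lem:logconcave}(ii) to $T_m$ at the point $s-(T_n-T_m)\le F(m)$. This gives
\[
\ell(s)\le\E[(s-T_n)^+]\le4V(m)\,\E[p_m(s-(T_n-T_m))]=4v_j(s)p_n(s).
\]
So the range $s<t$ contributes at most $4$.

For $B_j$, take $S=F(N(t))$, and again let $F(m-1)\le s<F(m)$. If $t\ge F(m)$, then
\eqref{eq:mean} and Lemma \ref{lem:logconcave}(iii) give
\[
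\ell(s)\le\E[(F(m)-S)^+]=\E[(T_m-t)^+]\le4V(m)p_m(t).
\]
If $t\le F(m)$, then \eqref{eq:mean}, Lemma \ref{lem:logconcave}(ii) and
$w(m)^2\le V(m)$ give
\begin{align*}
\ell(s)\le\E[(S-F(m-1))^+]&=\E[(S-F(m))^+]+w(m)\P(N(t)\ge m)\\
&=\E[(t-T_m)^+]+w(m)\P(T_m\le t)\le12V(m)p_m(t).
\end{align*}
Hence the integral is at most $12\sum_mw(m)p_m(t)=12$, by \eqref{eq:density}.
\end{proof}

By Lemma \ref{lem:loss}, each quarter-turn reduces the mean of $f$ by at most $17$,
so $f-Uf\le68$ on $F_0(\Z_+)$. Since $f$ is bounded and $\zeta<\infty$ a.s.,
optional stopping and \eqref{eq:G} give $f(\omega)\le68G$. Now let $L\to\infty$.
Since $v\ge\omega^2$,
\[
68G\ge\int_0^\infty\frac{\omega\wedge s}{v(s)}\,ds\ge\omega I-\frac12 .
\]
As $G\ge1$, it follows that $1+\omega I\le70G$. This is the lower bound in
\eqref{eq:green}.

\subsection{The upper bound}

Suppose that $I<\infty$. We replace $v_j$ by a smaller, continuous function. Define
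\[
u_j(t):=V_j(n-1)+(t-F_j(n-1))^2\qquad\text{for }F_j(n-1)\le t\le F_j(n),
\]
and let $u:=\max(\omega^2,u_0,u_1,u_2,u_3)$. This function is continuous and
nondecreasing.

\begin{lemma}\label{lem:uv}
We have $\int_0^\infty dt/u(t)\le I+2/\omega$.
\end{lemma}

\begin{proof}
Writing $|\cdot|$ for Lebesgue measure, we have
\begin{equation}\label{eq:layer}
I=\int_0^\infty2r^{-3}\,|\{v\le r^2\}|\,dr,
\end{equation}
and similarly for $u$. Let $m\le\infty$ be the largest index with $V_j(m)\le r^2$.
Then $|\{v_j\le r^2\}|=F_j(m)$ and $|\{u_j\le r^2\}|\le F_j(m)+r$. All these sets
are initial intervals of $\R_+$. Taking the minimum over $j$ gives
$|\{u\le r^2\}|\le|\{v\le r^2\}|+r$. The set on the left is empty for $r<\omega$,
and $\int_\omega^\infty2r^{-2}\,dr=2/\omega$.
\end{proof}

Now let $f(t):=\int_0^\infty(t\wedge s)\,ds/u(s)$. Then $f\in\cC$ and $f''=-1/u$.
Since $u$ is nondecreasing, Taylor's formula shows that any $S\ge0$ of mean $t$
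satisfies
\begin{equation}\label{eq:gain}
f(t)-\E[f(S)]\ge\frac{\E[((t-S)^+)^2]}{2u(t)} .
\end{equation}
We have $B_jA_jf(t)=\E[f(S)]$ for $S=T'_{N(t)}$, where both clocks have weights
$w_j$. Let $F_j(n-1)\le t\le F_j(n)$. By Lemma \ref{lem:logconcave}(i), with
probability at least $1/18$ we have both
\[
T_n>t\qquad\text{and}\qquad T'_{n-1}\le F_j(n-1)-V_j(n-1)^{1/2}/6 .
\]
(The second event is certain if $n=1$.) In that case $N(t)\le n-1$, so
$t-S\ge u_j(t)^{1/2}/6$. With $c_0:=1/1296$, \eqref{eq:gain} now gives
\[
B_jA_jf\le f-c_0u_j/u\qquad\text{on }\R_+ .
\]
Similarly, \eqref{eq:gain} and Lemma \ref{lem:logconcave}(i) with $S=T_n$ give
$A_0f\le f-c_0u_0/u$ on $F_0(\N)$.

For $j=1,2,3$ we can write $U=U'B_jA_jU''$, where $U'$ and $U''$ are products of
operators $A_i$ and $B_i$. By Lemma \ref{lem:concave}, $U''f\le f$ and
$B_jA_jf\in\cC$. Hence
\[
Uf\le U'B_jA_jf\le B_jA_jf .
\]
In the same way $Uf\le A_0f$. On $F_0(\N)$ we have $u_0\ge\omega^2$, so
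$u=\max_ju_j$ there. Choosing at each point an index $j$ that attains this maximum,
we obtain $Uf\le f-c_0$ on $F_0(\N)$. Since $f\ge0$, optional stopping and Lemma
\ref{lem:uv} give
\[
c_0\E[\zeta]\le f(\omega)\le\omega I+2 .
\]
By \eqref{eq:G}, this completes the proof of Theorem \ref{th:weights}.\qed

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Let $W:=\max_jw_j$. After multiplying all weights by one constant, we may assume
that $w_j\ge1$ for all $j$. If $t<n$ and $F_j(m-1)\le t<F_j(m)$, then $m\le n$, so
$v_j(t)\le w_j(m)F_j(m)\le W(n)(n+W(n))$. Separating the cases $W(n)\le n$ and
$W(n)>n$, we find
\[
\sum_n\frac1{nW(n)}\le\sum_n\frac2{W(n)(n+W(n))}+\sum_n\frac1{n^2}\le2I+2 .
\]

Conversely, put $r_k:=2^{k/2}W(2^k)$. If $w_j(2^k)=W(2^k)$, then
$V_j(2^{k+1})>r_k^2$. So for $r\le r_k$, the largest $m$ with $V_j(m)\le r^2$ is
less than $2^{k+1}$. By the Cauchy--Schwarz inequality,
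$|\{v\le r^2\}|\le F_j(m)\le2^{(k+1)/2}r$. This set is empty for $r<r_0$.
Integrating over each $[r_{k-1},r_k]$ in \eqref{eq:layer} gives
$I\le4\sum_{k\ge0}1/W(2^k)$. Cauchy's condensation test completes the proof.
\end{proof}

\section{Increment estimates for the noisy urn}\label{S:increments}

In this section we assume \eqref{eq:reg}. Then $w(i)\asymp w(n)$ uniformly for
$n/2\le i\le2n$. Hence $w$ and $1/w$ grow at most polynomially, and
\[
\gamma_n:=w(n)^2/V(n)\asymp1/n .
\]
In particular $w(n)\ge cn^{-1/2}$, so the sum of the weights is indeed infinite.
For a given $n$ write $N:=N'(T_n)$, so that $1+N$ has law $P(n,\cdot)$.

\begin{lemma}\label{lem:moments}
For each $k\in\N$, we have $\E[|N-n|^k]=O(n^{k/2})$.
\end{lemma}

\begin{proof}
For $1\le l<m$, the variable $T'_m-T_l$ has mean $F(m)-F(l)\ge c(m-l)w(m)$ and
variance at most $2V(m)=O(mw(m)^2)$. By the Marcinkiewicz--Zygmund inequality, its
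central moment of order $2k$ is at most a constant times the $k$th power of its
variance. So $\P(T'_m\le T_l)\le C_k(m/(m-l)^2)^k$. Since $N\ge m$ exactly when
$T'_m\le T_n$, and the two clocks are exchangeable, we get
\[
\P(|N-n|>x)\le2C_k\bigl((n+x)/x^2\bigr)^k\qquad(x\in\N).
\]
This holds for every $k$, and the lemma follows by summing over $x\ge n^{1/2}$.
\end{proof}

Define
\[
J_n:=\{i\in\N:|i-n|\le n^{2/3}\},\qquad
\eta_n:=n^{-1/4}+\sum_{i\in J_n}\Bigl|\log\frac{w(i+1)}{w(i)}\Bigr| .
\]
The sequence $\eta_n$ is bounded. Given a strictly increasing $f$ on $\Z_+$ with
$f(0)=0$, define $\theta_n$ and $\beta_n$ by
\begin{equation}\label{eq:beta}
f(n)-f(n-1)=w(n)\theta_n,\qquad\theta_{n+1}=(1-\beta_n\gamma_n)\theta_n .
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $\kappa$ has all moments and mean $\mu$. There are constants $c,C>0$
and numbers $q_{n,i}\ge0$, $i\in J_n$, with the following properties. For large
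$n$, the sum $Q_n:=\sum_{i\in J_n}q_{n,i}$ satisfies $Q_n\ge c$ and
$|Q_n-1|\le C\eta_n$. For every $f$ as above with $(\beta_n)$ bounded, and all
$n\ge n_0(f)$,
\[
\biggl|\frac{PRf(n)-f(n)}{w(n)\theta_n}-(1-\mu)+\sum_{i\in J_n}q_{n,i}\beta_i\biggr|
\le C\eta_n .
\]
\end{lemma}

\begin{proof}
Call a quantity negligible if it is $O(n^{-k})$ for every $k$. Let $\Omega_n$ be
the event that $|N-n|$ and $|\kappa|$ are both at most $n^{2/3}/3$. By Lemma
\ref{lem:moments} and the Cauchy--Schwarz inequality, any variable bounded by a
polynomial in $n,N,|\kappa|$ has negligible expectation on $\Omega_n^c$. Since
$\gamma_i=O(1/i)$, both $\theta_i$ and $1/\theta_i$ grow at most polynomially.
Uniformly for $i\in J_n$,
\begin{equation}\label{eq:local}
\frac{w(i)}{w(n)},\ \frac{w(i+1)}{w(n)}\in[e^{-\eta_n},e^{\eta_n}],\qquad
\frac{V(i)}{V(n)}=1+O(n^{-1/3}),\qquad\frac{\theta_i}{\theta_n}=1+O(n^{-1/3}).
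\end{equation}
All errors below that depend on $f$ are $O(n^{-1/3})$ relative to $w(n)\theta_n$.
They are therefore at most $\eta_n$ for $n\ge n_0(f)$.

We have $PRf(n)=\E[f(\max(1,N+1-\kappa))]$. On $\Omega_n$, for large $n$, the
difference $f(N+1-\kappa)-f(N)$ is $\sgn(1-\kappa)$ times a sum of $|1-\kappa|$
terms $w(i)\theta_i$ with $i\in J_n$. So \eqref{eq:local} gives
\begin{equation}\label{eq:first}
PRf(n)-\E[f(N)]=w(n)\theta_n(1-\mu+O(\eta_n)).
\end{equation}

Let $S:=F(N)$, which has mean $F(n)$ by \eqref{eq:mean}. Put
$\lambda_i:=(S-F(i))^+$ for $i\ge n$, and $\lambda_i:=(F(i)-S)^+$ for $1\le i<n$.
Summation by parts gives
\begin{equation}\label{eq:parts}
f(N)-f(n)=\theta_n(S-F(n))+\sum_{i\ge1}(\theta_{i+1}-\theta_i)\lambda_i .
\end{equation}
Here $\lambda_i=0$ unless $i$ lies between $n$ and $N$. So the terms with
$i\notin J_n$ have negligible total expectation. Define
\[
q_{n,i}:=\gamma_i\E[\lambda_i]/w(n).
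\]
To estimate $Q_n$, apply \eqref{eq:parts} to the function $F^2$, for which
$\theta_{i+1}-\theta_i=w(i)+w(i+1)$. The process $F(N'(t))-t$ is a martingale with
quadratic variation $V(N'(t))$. Conditioning on $T_n$, we therefore obtain
\[
\sum_i(w(i)+w(i+1))\E[\lambda_i]=\Var(S)=V(n)+\E[V(N)]=2V(n)(1+O(n^{-1/3})).
\]
With \eqref{eq:local}, this shows that $\log Q_n=O(\eta_n)$, which gives the
assertions about $Q_n$. Finally, for the given $f$, \eqref{eq:beta} and
\eqref{eq:parts} yield
\[
\E[f(N)]-f(n)=-w(n)\theta_n\biggl(\sum_{i\in J_n}q_{n,i}\beta_i+O(n^{-1/3})\biggr).
\]
Adding \eqref{eq:first} completes the proof.
\end{proof}

\begin{corollary}\label{cor:power}
Let $w(n)=n^\alpha$ with $\alpha>-1/2$, and let $\delta:=\min(1/4,2\alpha+1)$. For
each $s>0$,
\[
\sum_mP(n,m)m^s=n^s+sn^{s-1}(\mu_s+O(n^{-\delta})).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:step} with $\kappa=0$ and $f(n)=n^s$. Here
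$\eta_n=O(n^{-1/4})$, $\gamma_n=(2\alpha+1)n^{-1}(1+O(n^{-\delta}))$ and
$\theta_{n+1}/\theta_n=1+(s-1-\alpha)/n+O(n^{-2})$. Hence
$1-\beta_n=\mu_s+O(n^{-\delta})$.
\end{proof}

\section{Proofs of the theorems on the noisy urn}\label{S:proofs}

\subsection{Proof of Theorem \ref{th:noise}}

Let $w(n)=n^\alpha$ with $\alpha>-1/2$. By Lemma \ref{lem:moments} and Corollary
\ref{cor:power}, there is $C_1<\infty$ such that, for all $n$,
\begin{equation}\label{eq:C1}
\Bigl|\sum_mP(n,m)(m-n)\Bigr|\le C_1,\qquad\sum_mP(n,m)(m-n)^2\le C_1n .
\end{equation}
If $\pi$ is a stationary distribution for $Z_k$, then $\tilde\pi:=\pi R$ is
stationary for $\tZ_k$, and $\pi=\tilde\pi P$. By \eqref{eq:C1}, $\pi$ has finite
mean if and only if $\tilde\pi$ does.

\begin{prop}\label{prop:stationary}
Let $s\in\{1,2\}$. The chain $Z_k$ has a stationary distribution $\pi$ with
$\sum_n\pi(n)n^{s-1}<\infty$ if and only if both of the following hold:
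\begin{itemize}
\item[(a)] $\cE_s<\infty$;
\item[(b)] either $\E[\kappa^+]=\infty$, or $\E[\kappa^+]<\infty$ and $\E[\kappa]>\mu_s$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of sufficiency]
We use Foster's criterion in its moment form (\cite{MT}, Chapter 14). It is enough
to find $f\ge0$ and $c>0$ such that $RPf$ is finite everywhere and
$RPf(n)\le f(n)-cn^{s-1}$ for all large $n$. Write $\tZ:=\max(1,n-\kappa)$, so that
$RPf(n)=\E[Pf(\tZ)]$.

Suppose first that $\E[\kappa^+]<\infty$. Then (a) says that
$\E[(\kappa^-)^s]<\infty$. For $f(n)=n^s$, Corollary \ref{cor:power} and dominated
convergence give
\[
n^{1-s}(RPf(n)-f(n))\to s(\mu_s-\E[\kappa])<0 .
\]

Now suppose that $\E[\kappa^+]=\infty$. For $x>0$ define
\[
\varphi(x):=\E\Bigl[\frac{\kappa^+}{x+\kappa^+}\Bigr],\qquad g(x):=\frac1{\varphi(x)},
\qquad\text{so that}\quad\frac x{H(x)}\le g(x)\le\frac{2x}{H(x)} .
\]
The Cauchy--Schwarz inequality gives $2(\varphi')^2\le\varphi\varphi''$, so the
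increasing function $g$ is concave. Since $H(x)\to\infty$, we have
$g(x)/x\downarrow0$ and $g'(x)\to0$. Also, by concavity and by (a),
\begin{equation}\label{eq:gdom}
g(n+\kappa^-)\le g(n)+g(1+\kappa^-),\qquad\E[(1+\kappa^-)^{s-1}g(1+\kappa^-)]<\infty .
\end{equation}

For $s=1$ take $f=g$. By Jensen's inequality and \eqref{eq:C1},
$Pg(\tZ)\le g(\tZ)+C_1g'(\tZ)$. By dominated convergence and \eqref{eq:gdom}, both
$\E[g'(\tZ)]$ and $\E[g(n+\kappa^-)-g(n)]$ are finite and tend to $0$. It remains
to estimate the decrease on $\{\kappa>0\}$. Put $x_n:=\E[\kappa;0<\kappa<n]/n$ and
$y_n:=\P(\kappa\ge n)$. Then $x_n+y_n=H(n)/n\ge1/g(n)$, and
\[
g'(n)=g(n)^2\,\E\Bigl[\frac{\kappa^+}{(n+\kappa^+)^2}\Bigr]\ge\frac{g(n)^2x_n}{4n} .
\]
Therefore
\begin{align*}
\E[g(n)-g(\tZ);\kappa>0]&\ge ng'(n)x_n+(g(n)-g(1))y_n\\
&\ge\frac{x_n^2}{4(x_n+y_n)^2}+\frac{y_n}{x_n+y_n}-o(1)\ge\frac14-o(1),
\end{align*}
as required.

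For $s=2$ take $f(x)=\int_1^xg(y)\,dy$. Since $g(x)$ increases and $g(x)/x$
decreases, $|g(y)-g(x)|\le|y-x|g(x)/x$ for all $x,y>0$. With \eqref{eq:C1}, this
gives $Pf\le f+2C_1g$. So the contributions of $P$ and of $\{\kappa<0\}$ to
$RPf(n)-f(n)$ total at most $\E[(2C_1+\kappa^-)g(n+\kappa^-)]$. By
\eqref{eq:gdom}, this is finite and is $O(g(n))=o(n)$. On the other hand,
$g(y)\ge yg(n)/n$ for $y\le n$, so for $n\ge2$,
\[
\E[f(n)-f(\tZ);\kappa>0]\ge\tfrac12g(n)H(n-1)\ge\tfrac12(n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $\pi$ exists and has a finite moment of order $s-1$. Then so does
$\tilde\pi$. For $r\ge1$ and $y\ge0$ let $h_r(y):=ry/(r+y)$. Then $0\le h_r\le r$,
$0\le h_r'\le1$, and
\begin{equation}\label{eq:taylor}
|h_r(z)-h_r(y)-h_r'(y)(z-y)|=\frac{r^2(z-y)^2}{(r+y)^2(r+z)}\le\frac{(z-y)^2}{r+y}.
\end{equation}

We first prove (a). Start from $Z_0=1$, so that $\tZ_0=1+\kappa_0^-$, and let
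$\tau:=\min\{k\ge1:Z_k=1\}$. The expression for a stationary distribution in terms
of one excursion gives
\begin{equation}\label{eq:cycle}
\E\biggl[\sum_{k<\tau}(Z_k^{s-1}+\tZ_k^{s-1})\biggr]
=\frac1{\pi(1)}\sum_n(\pi(n)+\tilde\pi(n))n^{s-1}<\infty .
\end{equation}
Condition on $\tZ_0=x\ge2$. Let $\sigma$ be the number of steps that the sequence
$\tZ_0,Z_1,\tZ_1,\ldots$ takes to enter $[1,x/2]$; it does so at the latest at
$Z_\tau$. By \eqref{eq:C1} and \eqref{eq:taylor}, $Ph_x\ge h_x-2C_1$. Also
$Rh_x\ge h_x-H(x)$. Since $h_x(x)-h_x(x/2)=x/6$, optional stopping gives
\[
x/6\le(2C_1+H(x))\,\E[\sigma\mid\tZ_0=x].
\]
The first $\sigma$ terms of the sequence exceed $x/2$. So the conditional mean of
the sum in \eqref{eq:cycle} is at least $cx^s/(1+H(x))$. Averaging over
$x=1+\kappa^-$, and using $H(1+\kappa^-)\le1+H(\kappa^-)$, gives (a).

Now suppose that (b) fails. By (a), we then have $\E[|\kappa|]<\infty$,
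$\E[(\kappa^-)^s]<\infty$ and $\E[\kappa]\le\mu_s$. Put $t:=s-\delta/2$ and
$f_0(x):=x^s-x^t$. This function is convex and increasing on $[1,\infty)$. Hence
$f_0(\max(1,m-\kappa))\ge f_0(m)-\kappa f_0'(m)$, and so
$Rf_0\ge f_0-\mu_sf_0'$. Lemma \ref{lem:moments} gives
$Pf_0'(n)=f_0'(n)+O(n^{s-3/2})$. By Corollary \ref{cor:power},
\[
PRf_0(n)-f_0(n)\ge t(\mu_s-\mu_t)n^{t-1}+O(n^{s-1-\delta}).
\]
The right-hand side is positive for $n\ge n_0$, say, and we may choose $n_0$ with
$\tilde\pi(n_0)>0$. Let $f:=(f_0-f_0(n_0))^+$. Then $PRf\ge f$ everywhere, with
strict inequality at $n_0$. We obtain a contradiction by showing that
\begin{equation}\label{eq:zero}
\sum_n\tilde\pi(n)(PRf(n)-f(n))=0 .
\end{equation}

Let $\tZ_0$ have law $\tilde\pi$, and set $\Delta_1:=f(Z_1)-f(\tZ_0)$ and
$\Delta_2:=f(\tZ_1)-f(Z_1)$. We have $|f(z)-f(y)|\le|z^s-y^s|$. So
$|\Delta_2|\le2Z_1^{s-1}|\kappa_1|+(\kappa_1^-)^s$, which is integrable. Since
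$f-f_0$ is bounded, Corollary \ref{cor:power} and Lemma \ref{lem:moments} give
\[
\E[\Delta_1\mid\tZ_0=n]=O(n^{s-1}),\qquad\E[\Delta_1^2\mid\tZ_0=n]=O(n^{2s-1}).
\]
The function $f_r:=h_r\circ f$ is bounded, so stationarity gives
\[
0=\E[(Pf_r-f_r)(\tZ_0)]+\E[f_r(\tZ_1)-f_r(Z_1)].
\]
As $r\to\infty$, the second term tends to $\E[\Delta_2]$ by dominated convergence.
By \eqref{eq:taylor},
\[
(Pf_r-f_r)(n)=h_r'(f(n))\,\E[\Delta_1\mid\tZ_0=n]+O\Bigl(\frac{n^{2s-1}}{r+f(n)}\Bigr).
\]
This is $O(n^{s-1})$ uniformly in $r\ge1$, and it tends to $(Pf-f)(n)$. Dominated
convergence therefore gives $\E[(Pf-f)(\tZ_0)]+\E[\Delta_2]=0$, which is
\eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noise}]
Take $s=1$ in Proposition \ref{prop:stationary}. Conditions (a) and (b) together
are equivalent to $\underline\kappa>\mu_1$. This follows from the strong law if
$\E[\kappa^+]<\infty$, and from \eqref{eq:erickson} otherwise. Thus (ii) holds. By
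Theorem \ref{th:duality} and (ii), $Z_k$ is transient if and only if
$1-\overline\kappa>\mu_1$. Since $\mu_0+\mu_1=1$, this is (i).

The planar walk takes $\tZ_k+Z_{k+1}$ steps between its $k$th and $(k+1)$st visits
to an axis. Its return time to the finite set $\{|x|+|y|=1\}$ is therefore
$\sum_{k<\tau}(Z_k+\tZ_k)$, with $\tau$ as above. By the identity in
\eqref{eq:cycle}, this has finite mean if and only if $Z_k$ is positive-recurrent
and $\pi$ has finite mean. Now (iii) follows from Proposition
\ref{prop:stationary} with $s=2$, together with \eqref{eq:erickson} and
$\cE_1\le\cE_2$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:joint} and Proposition \ref{prop:counter}}

\begin{proof}[Proof of Theorem \ref{th:joint}]
By Theorem \ref{th:duality}, it is enough to prove the transience criterion. Let
$\eta_i^*:=\max\{\eta_n:i\in J_n\}$. This sequence is bounded. For large $i$, every
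$J_n$ that contains $i$ lies within distance $3i^{2/3}$ of $i$. So \eqref{eq:reg}
gives $\sum_{i=m}^{2m}\eta^*_i=O(m^{3/4})$, and hence
$\sum_i\eta_i^*\gamma_i<\infty$.

For a constant $L>0$, define $f_+$ and $f_-$ through \eqref{eq:beta} by taking
$\theta_1=1$ and
\[
\beta_i=1-\mu\pm L\eta_i^* .
\]
For finitely many $i$ we take $\beta_i=0$ instead, so that every factor
$1-\beta_i\gamma_i$ is positive. For large $n$ we have
$\sum_{i\in J_n}q_{n,i}\eta_i^*\ge c\eta_n$. The constants $c,C$ of Lemma
\ref{lem:step} do not depend on $L$. So if $L$ is large enough, then outside a
finite set
\[
PRf_+\le f_+\qquad\text{and}\qquad PRf_-\ge f_- .
\]
Since $V(i-1)/V(i)=1-\gamma_i$ and $\sum_i\gamma_i^2<\infty$, we have
$\sum_{i<n}\gamma_i=\log V(n)+O(1)$. For either sign it follows that
$\theta_n\asymp V(n)^{\mu-1}$, and so
$f_\pm(n)\asymp\sum_{i\le n}w(i)V(i)^{\mu-1}$.

If the series diverges, then $f_+$ tends to infinity and is superharmonic for
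$\tZ_k$ outside a finite set, so the chain is recurrent. If it converges, then
$f_-(\infty)-f_-$ is positive, tends to zero, and is superharmonic outside a finite
set, so the chain is transient. For these two standard criteria see
\cite{Asmussen}, Section I.5.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Set $w(1)=1$. We append one constant block of weights for each $l=2,3,\ldots$.
Suppose that $w(1),\ldots,w(n)$ have been chosen before stage $l$, and let $R$
correspond to Bernoulli noise with $p=1/l$.

Let $P_M$ be the matrix $P$ obtained by setting $w(i)=M$ for all $i>n$. Recall that
$\sum_{k\le m}P_M(i,k)=\P(T_i<T'_m)$. This probability does not depend on $M$ if
$i,m\le n$. As $M\to\infty$, it tends to $1$ if $i\le n<m$, and to $0$ if
$m\le n<i$. If $i,m>n$, it tends to the corresponding probability for constant
weights and indices $i-n,m-n$. So $P_M$ converges entrywise to a stochastic matrix
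$P_\infty$.

From states above $n+1$, the chain with matrix $RP_\infty$ moves like the noisy urn
with constant weights, shifted by $n$. That urn is recurrent by Theorem
\ref{th:joint}. So the chain visits $\{1,\ldots,n+1\}$ infinitely often. From each
of these states it jumps to $1$ with positive probability, since $p>0$. Thus,
started at $1$, it returns to $1$ a.s.

Choose finitely many first-return paths whose total probability exceeds $1-1/l$,
and choose $L_l\in\N$ such that they all lie in $[1,n+L_l]$. Then choose
$M_l\ge w(n)$ so large that their total probability under $RP_{M_l}$ also exceeds
$1-1/l$, and $L_lM_l^{-1/l}\le2^{-l}$. Set $w(i)=M_l$ for $n<i\le n+L_l$. The
probabilities of the chosen paths do not depend on later weights.

For the resulting sequence $w$, the urn with $p=1/l$ returns to $1$ with
probability greater than $1-1/l$. The maps $\phi$ are nondecreasing, so a coupling
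shows that this return probability is nondecreasing in $p$. It therefore equals $1$
for every $p>0$. On the other hand, $V(n)\ge w(n)^2$, so for $p<1/2$,
\[
\sum_nw(n)V(n)^{p-1}\le1+\sum_{l\ge2}L_lM_l^{2p-1}<\infty .\qedhere
\]
\end{proof}

\end{document}
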